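\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bs}{Bs}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Elephants with non-log canonical curves]
{Deforming elephants which are not log canonical along curves}
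\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alt{\i}nok, Brown and Reid conjectured that a $\Q$-Fano $3$-fold $X$ and an elephant $D\in|{-}K_X|$ have a simultaneous $\Q$-smoothing. Sano proved this for normal $D$. We prove it for two classes of reduced elephants, with no restriction on the type of their singularities along curves. Let $\Sigma$ be the union of the curves along which $D$ is not generically normal crossing. We assume either that the preimage of $\Sigma$ in the normalization of $D$ is negative semi-definite, or that $D$ is irreducible and $\Sigma$ contains no point of index $\ge3$. In particular, the conjecture holds for all $\Q$-factorial $\Q$-Fano $3$-folds of Picard number one and Gorenstein index two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\C$.

A \emph{$\Q$-Fano $3$-fold} is a projective $3$-fold $X$ with terminal singularities and ample $-K_X$, and its \emph{elephants} are the members of $|{-}K_X|$. If $X$ is Gorenstein, a general elephant is Du Val (\cite{Shokurov}, \cite{ReidKawamata}). This fails without the Gorenstein assumption, but it is expected to hold after a deformation.

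A pair $(X,D)$ is \emph{V-smooth} if the local index one covers of $X$ and the preimages of $D$ in them are smooth. A \emph{simultaneous $\Q$-smoothing} of $(X,D)$ is a deformation over a disc whose non-central fibers are V-smooth.

\begin{conj}[{\cite[4.8.3]{ABR}, \cite[Conjecture 1.1 (ii)]{Sano3}}]\label{conj}
For every $\Q$-Fano $3$-fold $X$ and every $D\in|{-}K_X|$, the pair $(X,D)$ has a simultaneous $\Q$-smoothing.
\end{conj}

The closest earlier results are due to Sano. An \emph{$A_{1,2}/4$-singularity} is the germ $(x^2+y^2+z^3+u^2=0)/\Z_4(1,3,2,1)$.

\begin{thm}[Sano]\label{sano}
Let $X$ be a $\Q$-Fano $3$-fold.
\begin{enumerate}
\item[(i)] \textup{(\cite{Sano1})} The Kuranishi space of $X$ is smooth.
\item[(ii)] \textup{(\cite[Theorem 1.1]{Sano2})} $X$ has arbitrarily small deformations with only quotient and $A_{1,2}/4$-singularities.
\item[(iii)] \textup{(\cite[Theorem 1.3]{Sano3})} Conjecture \ref{conj} holds if $D$ has isolated singularities.
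\end{enumerate}
\end{thm}

For a reduced non-normal $D$, \cite[Theorem 1.4]{Sano3} derives the conjecture from the existence of a simultaneous $\Q$-smoothing of a neighborhood of $\Sing D$. Related Hodge theoretic smoothing theorems, such as those of \cite{NamSt} and \cite{Tenie}, concern isolated singularities.

For a reduced elephant $D$, let $\nu\colon\bar D\to D$ be the normalization. Let $\Sigma(D)$ be the union of the irreducible curves in $\Sing D$ at whose general point $D$ is not normal crossing. These are the curves along which $(X,D)$ is not log canonical. Our main result is as follows.

\begin{thm}\label{main}
Let $X$ be a $\Q$-Fano $3$-fold. Suppose that some reduced $D\in|{-}K_X|$ satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] The curves in $\nu^{-1}(\Sigma(D))$ have negative semi-definite intersection matrix, in the sense of Mumford.
\item[(B)] $D$ is irreducible and $2K_X$ is Cartier at every point of $\Sigma(D)$.
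\end{enumerate}
Then $(X,D')$ has a simultaneous $\Q$-smoothing for every $D'\in|{-}K_X|$.
\end{thm}

Condition (A) is empty if $D$ is normal, or normal crossing in codimension one. It also holds whenever $\nu^{-1}(\Sigma(D))$ can be contracted on $\bar D$. Neither condition bounds the multiplicity of $D$ along a curve, and no local smoothing is assumed. From (B) we get a class of $3$-folds for which nothing has to be assumed about the elephant.

\begin{cor}\label{cor}
Conjecture \ref{conj} holds if $X$ is $\Q$-factorial of Picard number one and $2K_X$ is Cartier.
\end{cor}

We do not prove Conjecture \ref{conj} in general; see Remark \ref{remains}.

\subsection{Strategy of the proof}
We show that, in a very general small deformation of $(X,D)$, the elephant has isolated singularities. If $\Sigma(D)\neq\emptyset$, Nadel vanishing gives a curve $C\subset\Sigma(D)$ on which $-K_X$ has no sections. Using terminality, we prove
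\[
\chi(N_C)\le\chi(\cO_C(-K_X))-\chi(\cO_C),
\]
so that $H^1(N_C)\ne0$. Under (A), the obstruction map $H^1(\Theta_X)\to H^1(N_C)$ is surjective, and $C$ cannot survive in a general deformation. As in \cite{Sano3}, the global input is the vanishing of $H^4(X\setminus D,\C)$. We use it through the Hodge ideals of Musta\c{t}\u{a} and Popa \cite{MP}. Under (B), we show instead that the conductor of $D$ would contain a double structure on $C$ of positive genus.

It remains to remove an ordinary double curve. We find a non-Gorenstein point at which it lies on a V-smooth local elephant, and deform $D$ in the direction of that elephant. The local computations are in the style of Mori's study of curves through terminal points \cite{Mori}.

\section{Preliminaries on deformations of a pair}

\subsection{Charts and multiplier ideals}
Let $X$ be a $\Q$-Fano $3$-fold, $D$ an elephant and $L:=\cO_X(-K_X)$. The local index one covers glue to a Deligne--Mumford stack $\mathfrak X$ on which $L$ is a line bundle. A coherent sheaf on $\mathfrak X$ has the same cohomology as its invariant direct image on $X$. For a curve $C\subset X$, the sheaves $\cO_C$, $I_C$ and $N_C=\mathcal Hom(I_C,\cO_C)$ are those of its reduced preimage in $\mathfrak X$.

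At a quotient point $p$ of index $r$, the \emph{chart} is $\C^3$ with coordinates $x,y,z$ of $\Z_r$-weights $1,a,-a$, where $\gcd(a,r)=1$. Let $\fm$ be the maximal ideal of its origin. Local sections of $L$ are the functions of weight $1$. We write $f$ for the one defining $D$.

Let $\Delta\sim_\Q\lambda D$ be effective, with multiplier ideal $\mathcal J(\Delta)\subset\cO_{\mathfrak X}$. The direct image of $\mathcal J(\Delta)\otimes L^k$ is $\mu_*\cO_Y(K_Y+\lceil\mu^*((k+1)D-\Delta)\rceil)$ for a log resolution $\mu\colon Y\to X$. The Kawamata--Viehweg theorem therefore gives
\begin{equation}\label{nadel}
H^i(\mathcal J(\Delta)\otimes L^k)=0\qquad(i>0,\ k+1>\lambda).
\end{equation}

\begin{lem}\label{nosections}
Let $D$ be reduced and non-normal. Let $c\le1$ be the minimum of the log canonical thresholds of $D$ at the generic points of the curves in $\Sing D$. Let $C$ be a union of such curves attaining this minimum, and assume $C\subset\Bs|L|$. Then $H^0(\cO_C\otimes L)=0$. If $c<1$, then also $H^1(\cO_C)=0$.
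\end{lem}

\begin{proof}
Let $G$ be a general pluri-anticanonical divisor of large degree containing $C$. Put $\Delta=(c-\epsilon)D+\epsilon'G$ with $0<\epsilon\ll\epsilon'\ll1$. Then $\mathcal J(\Delta)$ is contained in $I_C$ and equals it outside a finite set. By \eqref{nadel}, the map $H^0(L)\to H^0(\cO_C\otimes L)$ is surjective, and by assumption it is zero. If $c<1$, apply \eqref{nadel} with $k=0$ and use $H^1(\cO_X)=0$.
\end{proof}

\subsection{The family of small deformations}
Let $\mathcal X\to B_0$ be the Kuranishi family of $X$. We take $B_0$ to be a small ball, so that the fibers are $\Q$-Fano and the family is versal at each point. Local index one covers deform with $X$ (\cite[Section 2.3]{Sano3}), and $H^1(X,L)=0$. Hence the anticanonical systems of the fibers form a projective bundle $B\to B_0$. The connected manifold $B$ carries a family of pairs $(X_b,D_b)$ which induces all small deformations of each of its members. A \emph{very general} $b\in B$ means a point outside a suitable meagre subset.

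The points whose fibers are not V-smooth form a closed analytic subset of $B$. Thus \emph{Theorem \ref{main} follows once we find one V-smooth fiber}.

\begin{defn}
Suppose that $X$ has only quotient singularities and that $D$ is reduced. We call $(X,D)$ \emph{general} if the following hold.
\begin{enumerate}
\item[(G1)] Every curve in $\Sing D$ lies in $\Bs|L|$.
\item[(G2)] For every irreducible curve $C\subset\Sing D$, the map $H^1(\Theta_X)\to H^1(N_C)$ is zero.
\item[(G3)] If $f\in\fm^2$ at a non-Gorenstein point, then every first order deformation of $(X,D)$ preserves this condition.
\end{enumerate}
\end{defn}

\begin{lem}\label{general}
If some $X_b$ has only quotient singularities and some $D_b$ is reduced, then a very general fiber is general.
\end{lem}

\begin{proof}
Both assumptions then hold on a dense open subset of $B$. Property (G1) is Bertini's theorem. Apply generic flatness to the relative singular locus of the family of elephants, taken in the family of stacks. Near a very general $b$, each irreducible curve $C\subset\Sing D_b$ extends to a flat family. By versality, $C$ extends along every first order deformation of $X_b$, which is (G2). Finally, the linear part of $f$ depends holomorphically on $b$. If it vanishes at a very general point, it vanishes nearby.
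\end{proof}

\subsection{A vanishing condition on the elephant}
Let $D$ be reduced. Let $W\subset D$ consist of the singular points of $X$ on $D$ and the singular points of $D$ at which the Hessian of $f$ has rank $\le1$. It is the union of $\Sigma(D)$ and a finite set. Put $D^\circ=D\setminus W$ and consider the condition
\begin{equation}\label{star}
H^0(\nu^{-1}(D^\circ),\nu^*\omega_X)=0.\tag{$*$}
\end{equation}
It is unchanged if we remove finitely many further points.

Let $J\subset\cO_{D^\circ}$ be the Jacobian ideal. Outside a finite set it is the conductor, so $\mathcal Hom(J,\cO_{D^\circ})=\nu_*\cO_{\nu^{-1}(D^\circ)}$. Since $\omega_D\simeq\cO_D$, the group in \eqref{star} equals $\Hom(J\otimes L,\omega_{D^\circ})$.

\begin{lem}\label{starlem}
\begin{enumerate}
\item[(i)] Condition \textup{(A)} implies \eqref{star}.
\item[(ii)] Assume \eqref{star}. Let $\mathcal G$ be a coherent sheaf supported on $D$. Suppose that, over $D^\circ$ minus a finite set, $\mathcal G$ surjects onto $J\otimes L$ with kernel of dimension $\le1$. Then $H^2(\mathcal G)=0$.
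\item[(iii)] If one reduced fiber over $B$ satisfies \eqref{star}, then so does a very general fiber.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that a section is non-zero on a component of $\bar D$. Write its divisor there as $Z-P$, with $Z,P$ effective and without common components. Then $P$ lies over $\Sigma(D)$ and $P\equiv Z-\nu^*K_X$. Hence $P\ne0$ and $P^2=P\cdot Z-P\cdot\nu^*K_X>0$, contrary to (A).

(ii) After dividing by the largest subsheaf of dimension $\le1$, we may assume that $\mathcal G$ is a torsion free $\cO_D$-module. Then $H^2(\mathcal G)^\vee=\Hom(\mathcal G,\omega_D)$ injects into the group in \eqref{star}.

(iii) Let $\pi\colon\mathcal D\to B$ be the family of elephants. The sets $W$ form a closed analytic subset $\mathcal W\subset\mathcal D$. Let $\mathcal G_n$ be the tensor product of $I_{\mathcal W}^n$, the relative Jacobian ideal and the relative anticanonical sheaf of the family of $3$-folds. The fibers of $\pi$ are surfaces, so the fiber of $R^2\pi_*\mathcal G_n$ at $b$ is $H^2(\mathcal G_n|_{D_b})$. By (ii), the support of $R^2\pi_*\mathcal G_n$ is a proper analytic subset of $B$. Thus, for very general $b$, we have $\Hom(\mathcal G_n|_{D_b},\omega_{D_b})=0$ for all $n$. A non-zero map $J\otimes L\to\omega_{D_b^\circ}$ would give a non-zero element of this group for large $n$.
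\end{proof}

\subsection{Hodge ideals}
Let $\Delta$ be a reduced divisor on a smooth $3$-fold $V$. Let $\mu\colon Y\to V$ be a log resolution which is an isomorphism outside $\Delta$, and put $F=(\mu^*\Delta)_{\rm red}$. We use the following facts on the Hodge ideals $I_0,I_1$ of $\Delta$ (\cite[Introduction and \S\S6--10]{MP}).
\begin{enumerate}
\item[(H1)] The complex
\[
\Omega^2_V(\Delta)\otimes I_0\xrightarrow{\ d\ }\bigl(\omega_V(2\Delta)\otimes I_1\bigr)\big/\bigl(\omega_V(\Delta)\otimes I_0\bigr),
\]
placed in degrees $0,1$, is quasi-isomorphic to $R\mu_*\Omega^2_Y(\log F)$.
\item[(H2)] $I_0=\mathcal J((1-\epsilon)\Delta)$. Where $\Delta$ is smooth or double normal crossing, $I_1$ is the ideal of $\Sing\Delta$.
\item[(H3)] Let $x_i$ be local coordinates, $\Delta=(f=0)$ and $g\in I_1$. By the definition of $I_1$, locally on $Y$ we can write $g/f^2=h_0+\sum_i\partial h_i/\partial x_i$, where each $h_i\,dx_1dx_2dx_3$ is a section of $\omega_Y(F)$.
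\end{enumerate}
If $Y$ is projective and $Y\setminus F$ is affine, then
\begin{equation}\label{artin}
H^2(Y,\Omega_Y^2(\log F))=0,
\end{equation}
because this group is a subquotient of $H^4(Y\setminus F,\C)$.

Now let $X$ have only quotient singularities and let $D$ be reduced. First order deformations of $(X,D)$ are classified by $\mathbb H^1$ of the complex $\mathcal T=[\Theta_X\to L/\cO_X]$, $\eta\mapsto\eta(f)$, in degrees $0,1$.

\begin{lem}\label{complex}
There is a complex $\cA=[\cA^0\to\cA^1]$ of coherent sheaves on $X$ with a morphism $\cA\to\mathcal T$ such that:
\begin{enumerate}
\item[(i)] $\mathbb H^2(\cA)=0$, $\cA^0\subset\Theta_X$, and $\cA^1$ is supported on $D$.
\item[(ii)] Outside $\Sigma(D)$ and a finite set, $\cA^0=\Theta_X$ and $\cA^1=J\otimes L$.
\item[(iii)] The vector fields in $\cA^0$ vanish along $\Sigma(D)$.
\item[(iv)] At a non-Gorenstein point with $f\in\fm^2$, the image of $\cA^1$ consists of classes of functions in $\fm^2$.
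\end{enumerate}
\end{lem}

\begin{proof}
Let $V\to X$ be the cyclic cover of degree $m$ branched along a general member of $|{-}mK_X|$, with $m$ large and divisible. Then $V$ is smooth and the preimage $\Delta$ of $D$ is reduced and ample. Let $\cA$ be the invariant direct image of the complex in (H1). The invariant direct images of $\Omega_V^2(\Delta)$ and $\omega_V(2\Delta)/\omega_V(\Delta)$ are $\Theta_X$ and $L/\cO_X$, and $d$ induces the differential of $\mathcal T$ up to sign. So (i)--(iii) follow from \eqref{artin} and (H2).

For (iv) we use the weights of \cite[Section 3.1]{Sano3}. Let $v$ be the monomial valuation with $v(x,y,z)=(1,a,r-a)$, where $0<a<r$. We have $v(f)\equiv1\pmod r$ and $f\in\fm^2$, so $v(f)\ge r+1$. Choose $Y$ on which $v$ is a divisor. In (H3) we have $v(h_i)\ge-(r+1)$, and a partial derivative lowers $v$ by at most $r-1$. Hence $v(g)\ge2$ for $g\in I_1$. But a non-zero linear form of weight $1$ has $v=1$.
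\end{proof}

\section{Deforming the $A_{1,2}/4$-singularities}

\begin{lem}\label{tau}
For $(V,\Delta)$ and $\mu\colon(Y,F)\to V$ as above, there is a morphism $\tau\colon R\mu_*\Omega_Y^2(\log F)\to\Omega_V^2(\Delta)$ which is generically the identity. A morphism from $R\mu_*\Omega_Y^2(\log F)$ to a locally free sheaf is determined by its restriction to a dense open set.
\end{lem}

\begin{proof}
Apply $R\mu_*$ to
\[
\Omega_Y^2(\log F)=\Theta_Y(-\log F)\otimes\omega_Y(F)\to\mu^*\Theta_V\otimes\omega_Y(\mu^*\Delta)
\]
and use $R\mu_*\omega_Y=\omega_V$. For $i>0$, the sheaf $R^i\mu_*\Omega_Y^2(\log F)$ has support of codimension $>i$, so its $\Ext^i$ into a locally free sheaf is zero. This gives the second assertion.
\end{proof}

\begin{prop}\label{qsm}
Let $X$ have only quotient and $A_{1,2}/4$-singularities, and let $D$ be a reduced elephant satisfying \eqref{star}. Then $H^2(X,\Theta_X)=0$, and $X$ deforms to a $3$-fold with only quotient singularities.
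\end{prop}

\begin{proof}
All singular points of $X$ lie on $D$. Take a log resolution $\mu\colon(Y,F)\to(X,D)$ with $Y\setminus F=X\setminus D$, and put $\mathcal R^i=R^i\mu_*\Omega_Y^2(\log F)$. Let $j\colon X'\to X$ be the inclusion of the smooth locus. As $\Omega^2_{X'}(D)\simeq\Theta_{X'}$, Lemma \ref{tau} gives a morphism $R\mu_*\Omega^2_Y(\log F)\to Rj_*\Theta_{X'}$. The Leray spectral sequences give a commutative diagram
\[
\xymatrix{
H^0(\mathcal R^1)\ar[r]\ar[d]&H^2(\mathcal R^0)\ar[d]\\
H^0(R^1j_*\Theta_{X'})\ar[r]&H^2(\Theta_X).}
\]
The upper map is surjective by \eqref{artin}. Where $D$ is normal crossing, $\mathcal R^0=\Theta_X(-\log D)$ and $\Theta_X/\mathcal R^0=J\otimes L$. So the right map is surjective by Lemma \ref{starlem} (ii). It suffices to show that the left map is zero. The sheaf $R^1j_*\Theta_{X'}$ vanishes at quotient points, so let $p$ be an $A_{1,2}/4$-point and $\eta\in\mathcal R^1_p$.

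Give the index one cover $V=(x^2+y^2+z^3+u^2=0)$ the grading $\deg(x,y,z,u)=(3,3,2,3)$. The generator of $\omega_V$ has degree $5$. The elements $1,z$ of $T^1_V=\C[z]/(z^2)$ are deformations of degrees $-6,-4$. Hence
\[
H^1(V\setminus0,\Omega^2)\simeq T_V^1\otimes\omega_V
\]
lies in degrees $\pm1$. We have to show that its element $f\tau(\eta)$ is zero. The function $f$ has $\Z_4$-weight $1$, so all its terms have degree $\ge3$.

Substituting $(x,y,z,u)=(x_1^3,x_2^3,x_3^2,x_4^3)$ presents $V$ as a finite quotient of the cone $\tilde V$ over the Fermat sextic surface. The pull-back to $H^1(\tilde V\setminus0,\Omega^2)$ is injective and preserves degrees. Let $V'\to\tilde V$ be the blow-up of the vertex, with exceptional divisor $E$. Near $E$, let $D'$ be the divisor of $f$, so that $D'\ge3E$. Pull $\eta$ back to a log resolution of $(V',D')$, apply $\tau$ for $(V',D'_{\rm red})$, and multiply by $f$. We obtain an element of the finite dimensional space $H^1(V',\Omega^2_{V'}(-2E))$. By the uniqueness in Lemma \ref{tau}, it restricts to the pull-back of $f\tau(\eta)$. But $V'$ is the total space of a line bundle on $E$, and all sections of $\Omega^2_{V'}(-2E)$ over open sets pulled back from $E$ have degrees $\ge2$. Hence $f\tau(\eta)=0$.

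Thus $H^2(\Theta_X)=0$, and all first order deformations of the singularities lift to $X$. The last assertion follows from Theorem \ref{sano} (i).
\end{proof}

\section{Curves along which the elephant is not log canonical}

\subsection{The normal sheaf of a curve}

\begin{prop}\label{euler}
Let $X$ be a projective $3$-fold with only terminal quotient singularities and $C\subset X$ a reduced curve. Then
\[
\chi(N_C)\le\chi(\cO_C\otimes L)-\chi(\cO_C).
\]
\end{prop}

\begin{proof}
Let $\chi(\ ,\ )$ be the Euler form on the smooth proper stack $\mathfrak X$. Put $q=\chi(\cO_C,\cO_C)$ and $\chi_k=\chi(\cO_C\otimes L^k)$. As $\cO_C$ has projective dimension $2$, the sheaves $\mathcal Ext^i(\cO_C,\cO_C)$ for $i=0,1,2$ are $\cO_C$, $N_C$ and $\mathcal Ext^2(\cO_C,\cO_{\mathfrak X})$. By Serre duality the last one has Euler characteristic $-\chi_{-1}$. Therefore
\begin{equation}\label{chiN}
\chi(N_C)=\chi_0-\chi_{-1}-q.
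\end{equation}

Choose a general sufficiently ample Cartier divisor $H$ and a general $S\in|{-}K_X+H|$. Their preimages in $\mathfrak X$ are smooth and contain no component of $C$. Moreover $H$ misses $\Sing X$, and we may assume $S=(x=0)$ in the chart at each $p\in\Sing X$. Let $n_{p,w}$ be the dimension of the weight $w$ part of $\cO_{C\cap S}$ at $p$. The exact sequences
\[
0\to\cO_C\otimes L^{k-1}(-H)\to\cO_C\otimes L^k\to\cO_{C\cap S}\otimes L^k\to0
\]
for $k=0,1$ give
\begin{equation}\label{second}
(\chi_0-\chi_{-1})-(\chi_1-\chi_0)=\sum_p(n_{p,0}-n_{p,1}).
\end{equation}

Serre duality gives $\chi(\cO_C,\cO_C\otimes L^{-1})=-q$. In $K$-theory we have $[\cO]-[L^{-1}]=[\cO_S]-[\cO_H\otimes L^{-1}]$. Hence
\[
2q=\chi_S(\cO_{C\cap S},\cO_{C\cap S})-\chi_H(\cO_{C\cap H},\cO_{C\cap H}).
\]
Points with trivial stabilizer contribute zero. At $p$, the coordinates on $S$ have weights $\pm a$. The Koszul complex shows that the Euler form of the simple modules of weights $w,w'$ is $2\delta_{w,w'}-\delta_{w+a,w'}-\delta_{w-a,w'}$. This is the affine Cartan matrix familiar from the McKay correspondence. Since $a$ generates $\Z_r$, there are two paths from $0$ to $1$ around the cycle $0,a,2a,\dots$, and we obtain
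\[
q=\frac12\sum_{p,w}(n_{p,w}-n_{p,w+a})^2\ge\frac12\sum_{p,w}|n_{p,w}-n_{p,w+a}|\ge\sum_p|n_{p,0}-n_{p,1}|.
\]
Together with \eqref{chiN} and \eqref{second}, this proves the claim.
\end{proof}

\subsection{The semi-definite case}

\begin{prop}\label{caseA}
If $(X,D)$ is general and satisfies \eqref{star}, then $\Sigma(D)=\emptyset$.
\end{prop}

\begin{proof}
Otherwise Lemma \ref{nosections} gives an irreducible curve $C\subset\Sigma(D)$ with $H^0(\cO_C\otimes L)=H^1(\cO_C)=0$. By Proposition \ref{euler}, $\chi(N_C)\le-1$, so $H^1(N_C)\ne0$.

Take $\cA$ as in Lemma \ref{complex}. We have $H^2(\cA^1)=0$ by Lemma \ref{starlem} (ii), and $\mathbb H^2(\cA)=0$. Hence $H^2(\cA^0)=0$, and $H^1(\Theta_X)\to H^1(\Theta_X/\cA^0)$ is surjective. As $N_C$ is torsion free on $C$, the map $\Theta_X\to N_C$ kills $\cA^0$. The sheaf $\Theta_X/\cA^0$ has dimension $1$ and maps to $N_C$ with cokernel of finite length. So $H^1(\Theta_X)\to H^1(N_C)$ is surjective, which contradicts (G2).
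\end{proof}

\subsection{The case of index two}

\begin{prop}\label{caseB}
Let $D$ be a reduced and irreducible elephant with $\Sigma(D)\subset\Bs|L|$. Suppose that every singular point of $X$ on $\Sigma(D)$ is of type $\frac12(1,1,1)$. Then $\Sigma(D)=\emptyset$.
\end{prop}

\begin{proof}
Otherwise take an irreducible $C\subset\Sigma(D)$ as in Lemma \ref{nosections}. Since $H^1(\cO_C)=0$, the curve $C\subset X$ is isomorphic to $\mathbb P^1$. At a singular point of $X$, some quadratic monomial in $x,y,z$ is therefore a local parameter on $C$, and it follows that the preimage of $C$ in the chart is smooth. So $N_C$ is a vector bundle on a smooth orbifold curve with, say, $n$ points of order $2$. At these points the stabilizer acts on $N_C$ and $L$ by $-1$.

Put $d=-K_X\cdot C\ge\frac12$. The direct image of $\cO_C\otimes L$ on $\mathbb P^1$ has degree $d-n/2$ and no sections. Hence $n/2\ge d+1$. By adjunction $\deg N_C=d-2+n/2$. Thus $N_C\otimes L^{-1}$ comes from a rank $2$ bundle on $\mathbb P^1$ of degree $n/2-d-2\ge-1$. Consequently there is a line subbundle $M\subset N_C$ with $\deg M\ge d$.

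Let $C'\subset\mathfrak X$ be defined by the kernel of $I_C\to M^{-1}$. The direct image of $M^{-1}$ has degree at most $-d-n/2\le-2$. As $H^0(\cO_C)=\C$, we get
\begin{equation}\label{genus}
H^1(\cO_{C'})\ne0.
\end{equation}
Write locally $I_C=(u,v)$ and $I_{C'}=(u^2,v)$. The coefficient of $u^2$ in $f$ is a section of $L\otimes M^{-2}$ on $C$, and is zero for degree reasons. The quadratic part of $f$ has rank $\le1$, so the coefficient of $uv$ is zero too. The coefficient of $u^3$ is then a well defined section of $L\otimes M^{-3}$, and is also zero. Hence $f\in(u^2,v)^2$.

At the generic point of $C$, the blow-up with weights $(1,2)$ shows that the conductor ideal of $D$ is contained in $(u^2,v)$. Since $C'$ has no embedded points, its image in $X$ is a subscheme of the conductor subscheme $Z\subset D$. Consider
\[
0\to\nu_*\omega_{\bar D}\to\omega_D\simeq\cO_D\to\cO_Z\to0.
\]
We have $H^1(\cO_D)=0$. The map $H^2(\omega_{\bar D})\to H^2(\omega_D)$ is an isomorphism, because $D$ is reduced and irreducible. So $H^1(\cO_Z)=0$, which contradicts \eqref{genus}.
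\end{proof}

\section{Ordinary double curves}

In this section $(X,D)$ is general and $\Sigma(D)=\emptyset$. Let $C$ be the union of all curves in $\Sing D$. We suppose $C\ne\emptyset$ and derive a contradiction. Lemma \ref{nosections} gives $H^0(\cO_C\otimes L)=0$.

\begin{prop}\label{coordinate}
At some non-Gorenstein point $p\in C$, the ideal $I_C$ contains a function of weight $1$ which is not in $\fm^2$.
\end{prop}

In the next two subsections we prove this. We assume throughout that it is false.

\subsection{The ends of the double curve}
Let $\tilde C$ be the normalization of $C\subset X$. A point $e\in\tilde C$ over a point of index $r\ge1$ corresponds to an orbit of $r/r_e$ branches in the chart, each with stabilizer of order $r_e$. For a semi-invariant function $g$ and a parameter $t$ on one of these branches, put $\ord_eg=\ord_t(g)/r_e$. Modulo $\Z$, this depends only on the weight of $g$.

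The $3$-form with polar divisor $D$ has a double residue $\rho$ along $C$, defined up to sign. So $\rho^2$ is a rational quadratic differential on $\tilde C$. Let $2m(e)\in\Z$ be its pole order at $e$. Its pole order $N(e)$ on a corresponding branch in the chart satisfies
\[
N(e)-2=r_e(2m(e)-2).
\]
For a smooth branch, $N(e)$ is the vanishing order of the determinant of the transversal Hessian of $f$. In each chart, let $\mathfrak c$ consist of the functions on the normalized curve which have $\ord_t/r_e>m(e)-1$ on every branch.

\begin{lem}\label{conductor}
We have $\mathfrak c\subset\cO_C$ and $m(e)\ge0$. If $e$ lies over a non-Gorenstein point, then $m(e)\ge1$.
\end{lem}

\begin{proof}
In a chart, let $\bar\Delta$ be the normalization of $\Delta=(f=0)$ and $\Gamma\subset\bar\Delta$ the conductor curve. The sheaf $\omega_{\bar\Delta}(\Gamma)$ is generated by the residue of $dxdydz/f$, and it surjects onto $\omega_\Gamma$. So $\omega_\Gamma=\cO_\Gamma\cdot\rho$. This sheaf contains the holomorphic forms on the normalization of $\Gamma$, whence $N(e)\ge0$.

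The condition $g\in\mathfrak c$ says that $g\rho$ is such a holomorphic form. Then $g$ is the restriction of a function on $\bar\Delta$. That function agrees on the two sheets over a general point of $C$, so it descends to the $S_2$ surface $\Delta$. Thus $\mathfrak c\subset\cO_C$.

Suppose $r\ge2$ and $N(e)\le1$. Then $\cO_C$ contains all functions supported on one branch, so the curve is smooth in the chart and $r_e=r$. As $r$ divides $N(e)-2$, we get $N(e)=0$ and $r=2$. Then $f$ has a non-zero quadratic part, although it is odd. So $N(e)\ge2$.
\end{proof}

Let $\kappa(e)$ be the least order at $e$ of a weight $1$ element of $\mathfrak c$. It satisfies $m(e)-1<\kappa(e)\le m(e)$. Take a component of $\tilde C$ of genus $\gamma$ and anticanonical degree $d>0$. On it $\sum m(e)=2-2\gamma$, so the direct image of $\mathfrak c\otimes L$ is a line bundle of degree $d-\sum\kappa(e)>2\gamma-2$. This bundle has no $H^1$. It has no $H^0$ either, because $H^0(\cO_C\otimes L)=0$. Therefore, on each component,
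\begin{equation}\label{kappa}
\gamma=0,\qquad\sum m(e)=2,\qquad\sum\kappa(e)=1+d>1.
\end{equation}
It also follows that $H^0((\cO_C/\mathfrak c)\otimes L)=0$, that is, all local sections of $L$ restrict into $\mathfrak c$. In particular $\kappa(e)=0$ over Gorenstein points.

Call $e$ an \emph{end} if it lies over a non-Gorenstein point. By \eqref{kappa}, each component has one or two ends. In the first case we call the end \emph{long}; it has $\kappa(e)>1$ and $m(e)\le2$. In the second case we call both ends \emph{short}; they have $m(e)=1$.

\subsection{Proof of Proposition \ref{coordinate}}

\begin{lem}\label{long}
There are no long ends.
\end{lem}

\begin{proof}
Let $e$ be a long end over a point $p$ of index $r$, and write $\ord=\ord_e$. We use two facts.
\begin{enumerate}
\item[(a)] Every function of weight $1$ has order $>1$.
\item[(b)] Every function on the normalized curve with order $>1$ on the branches of $e$, and zero on the other branches, lies in $\cO_C$.
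\end{enumerate}
Some $z^k$ with $0<k<r$ has weight $1$. So (a) gives $\ord z^r\ge2$, and likewise $\ord y^r\ge2$. Hence every invariant monomial other than $1$ and $yz$ has order $\ge2$.

\emph{Step 1: $\ord(yz)=1$ for every choice of semi-invariant coordinates.}
Let $o$ be the least order of $x,y,z$. If $o>1$, then by (b) the union of the branches of $e$ has embedding dimension $(r/r_e)(r_e+1)$. This forces $r=r_e=2$, with cotangent space spanned by $t^3,t^4,t^5$. That is impossible, because $t^4$ is invariant. So $o\le1$, and by symmetry $o=\ord z$. By (a), $z$ does not have weight $1$, and so $r\ge3$.

Suppose $\ord(yz)\ge2$, so that $\ord y\ge1$. A monomial other than $z$ with the weight of $z$ is a non-constant invariant multiple of $z$, or a proper multiple of $x$, or $y^j$ with $j\ge r-1$. All of these have order $>1+o$. (If $r=3$, note that $y$ has weight $1$.) But (b) provides a function of this weight with order exactly $1+o$, a contradiction.

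Thus $y,z$ have order $<1$. By (a) we get $a\not\equiv\pm1$, and so $r\ge5$. Step 1 also shows that no coordinate of weight $\pm a$ vanishes on $C$. By our standing assumption, none of weight $1$ does. Hence
\begin{equation}\label{nonplanar}
I_C\subset\fm^2.
\end{equation}

\emph{Step 2: the leading term of $f$.}
The partial derivatives of $f$ lie in $I_C$, so $\mult f\ge3$. Suppose $\mult f\ge4$. Let $G$ be a general pluri-anticanonical divisor of large degree through $p$. For $0<\epsilon\ll\epsilon'\ll1$, the ideal $\mathcal J((1-\epsilon)D+\epsilon'G)$ has finite cosupport and lies in $\fm^2$. By \eqref{nadel}, some global section of $L$ has linear part $x$ at $p$. It vanishes on $C$ by (G1), contrary to \eqref{nonplanar}.

So $\mult f=3$. The cubic monomials of weight $1$ are $xyz$ and at most one of $y^3,z^3$. The invariant function $\partial f/\partial x$ vanishes on $C$, so it cannot contain $yz$, the only invariant monomial of order $1$. Hence $xyz$ does not occur in $f$. After renaming the coordinates, we may assume $f\equiv y^3\pmod{\fm^4}$ and $3a\equiv1$.

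Now all $2\times2$ minors of the Hessian of $f$ lie in $\fm^3$. A short end has smooth branches by Lemma \ref{conductor}, and has $N=2$. Therefore all ends over $p$ are long.

\emph{Step 3: $\ord z=2/r$ at every end over $p$.}
As $\partial f/\partial y$ vanishes on $C$, it contains a monomial $x^iy^jz^l$ of degree $\ge3$ and order $\le2\ord y<2$. Here $3i+j-l\equiv2\pmod r$ and $i,j\le1$. If $i=1$, the monomial is divisible by $xyz$ or $xz^r$, and has order $>2$. If $(i,j)=(0,1)$, then $l\ge r-1$, which gives $r\ord z\le1$; this was excluded above. So $(i,j)=(0,0)$ and $l\ge r-2$, which gives $r\ord z\le2$.

\emph{Step 4.}
At every end over $p$ we now have $\ord z=2/r$ and $\ord y=1-2/r$. As $r\ge5$, the only monomials with the weight of $z$ and order $\le1+2/r$ are $z$ and $yz^2$. By (b), some function of this weight has order $1+2/r$ at $e$ and vanishes at the other ends. It contains $yz^2$ but not $z$, so it vanishes at no end. Hence $e$ is the only end over $p$. The curve in the chart then has multiplicity $r\ord z=2$, so it is planar. This contradicts \eqref{nonplanar}.
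\end{proof}

So every component of $\tilde C$ has two short ends. At a non-Gorenstein point $p\in C$, the ideal $\mathfrak c$ is then the maximal ideal of $\cO_C$. The cotangent space of the curve is thus $\bigoplus_eM_e$, where $M_e$ is spanned by the parameters of the $r/r_e$ branches of $e$. It is a quotient of $\langle x,y,z\rangle$, so it has no invariants. Hence $r_e\ge2$ and $\kappa(e)\le1-1/r_e$. By our standing assumption, weight $1$ occurs in some $M_{e_1}$, and then $\kappa(e_1)=1/r_{e_1}$.

We claim that the average of $\kappa$ over the ends at $p$ is at most $1/2$. This is clear for one end. For three ends the weights are $1,a,-a$, so the values of $\kappa$ are $1/r$, $b/r$, $1-b/r$ for some $b$, with sum $\le3/2$. For two ends with $r_{e_1}=r$, the sum is at most $1/r+1-1/r_{e_2}\le1$. For two ends with $r_{e_1}<r$, the space $M_{e_1}$ has weights $1$ and $1+r/2$. Then $M_{e_2}$ has weight $-1-r/2\not\equiv-1$, so $\kappa(e_2)\le1-2/r$, and the sum is again $\le1$.

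By \eqref{kappa}, however, the average of $\kappa$ over the two ends of each component is $>1/2$. This contradiction proves Proposition \ref{coordinate}. \qed

\subsection{Removing the double curve}

\begin{prop}\label{nodal}
If $(X,D)$ is general and $\Sigma(D)=\emptyset$, then $D$ has isolated singularities.
\end{prop}

\begin{proof}
Suppose $C\ne\emptyset$. Take $p$ as in Proposition \ref{coordinate}, and choose coordinates with $x\in I_C$. Let $\mathfrak a\subset L$ be the sheaf on $X$ of sections which vanish on $C$ and lie in $\fm^2$ at $p$. Invariant vector fields vanish at the origin of the chart, so $\mathcal T'=[\Theta_X\to\mathfrak a/\cO_X]$ is a subcomplex of $\mathcal T$.

By Lemma \ref{complex} (ii) and (iv), the morphism $\cA\to\mathcal T$ factors through $\mathcal T'$, and $\cA\to\mathcal T'$ is an isomorphism outside a finite set. Its cone therefore has no $\mathbb H^2$, and we get $\mathbb H^2(\mathcal T')=0$. Hence $\mathbb H^1(\mathcal T)\to H^0(L/\mathfrak a)$ is surjective. The function $x$ defines a section of $L/\mathfrak a$ supported at $p$. A lift of this section is a first order deformation of $(X,D)$ in which $f$ acquires the linear term $x$. This contradicts (G3).
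\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{sano} (ii), the $3$-folds $X_b$ with only quotient and $A_{1,2}/4$-singularities are parametrized by a dense open subset of $B$.

We first find a reduced fiber satisfying \eqref{star}. Under (A), the given pair is one, by Lemma \ref{starlem} (i). Under (B), take a very general $b$ close to the given pair. Then $D_b$ is reduced and irreducible, and $\Sigma(D_b)\subset\Bs|{-}K_{X_b}|$ by Bertini's theorem. Since $\mathcal W$ is closed, the complete curve $\Sigma(D_b)$ lies in a small neighborhood of $\Sigma(D)$. There $2K_{X_b}$ is Cartier. So Proposition \ref{caseB} gives $\Sigma(D_b)=\emptyset$, and \eqref{star} holds for $b$.

By Lemma \ref{starlem} (iii), a very general fiber satisfies \eqref{star}. By Proposition \ref{qsm}, some $X_b$ has only quotient singularities. By Lemma \ref{general}, there is then a fiber which is general and satisfies \eqref{star}. Its elephant has isolated singularities, by Propositions \ref{caseA} and \ref{nodal}. Theorem \ref{sano} (iii) now provides a V-smooth fiber over $B$.
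\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main} (B), it is enough to find a reduced and irreducible elephant. Its existence is due to Alexeev \cite[Theorem 2.18]{Alexeev}; here is the Riemann--Roch argument in our case. For a Weil divisor $M$, let $n(M)$ be the number of points of the basket at which $M$ is not Cartier. By \cite[(10.2)]{YPG},
\[
\chi(M)+\chi(-M)=2-\tfrac12K_X\cdot M^2-\tfrac14n(M).
\]
Suppose $-K_X\sim M+M'$ with $M,M'$ effective and non-zero, hence ample. Then $n(K_X)=n(M)+n(M')$, and $\chi(-M)+\chi(-M')=0$ by Serre duality. Using Kawamata--Viehweg vanishing, we obtain
\[
\dim|{-}K_X|=\dim|M|+\dim|M'|-K_X\cdot M\cdot M'>\dim|M|+\dim|M'|.
\]
There are only countably many classes $M$, so a very general elephant admits no such decomposition.
\end{proof}

\section{Examples}

\begin{eg}
In $\mathbb P(1,2,2,2,3,3)$, with coordinates $x,y_1,y_2,y_3,z_1,z_2$, let $X$ be given by
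\[
z_1^2=y_1^3+xg_1,\qquad z_2^2=y_2^3+y_3^3+xg_2,
\]
where $g_1,g_2$ are general of degree $5$. We have $-K_X=\cO_X(1)$, so the only elephant is $D=(x=0)$. It is reduced and irreducible, and has a cusp along $\Sigma(D)=(x=y_1=z_1=0)$.

The singular points of $X$ are the zeros of $g_1$ on this curve. One of them is of the form $z_1^2=y_1^3+xt$. The other three, where $z_2=0$, are quotients of this singularity by $\Z_2$ acting on $(x,t,z_1,y_1)$ with weights $(1,1,1,0)$. So $X$ is a $\Q$-Fano $3$-fold whose unique elephant is not even seminormal. It satisfies (B).
\end{eg}

\begin{rem}\label{remains}
Theorem \ref{main} says nothing if all elephants are non-reduced. Nor does it cover every reduced elephant. For instance, the elephant $(yu^2+w^4=0)\subset\mathbb P(2,3,4,7)$ of \cite[Section 4]{Sano3} satisfies neither (A) nor (B). It suffices, however, that one fiber over $B$ satisfies one of the two conditions. So suppose that a counterexample to Conjecture \ref{conj} has a reduced and irreducible elephant. Then, for every small deformation of the pair, $\Sigma(D_b)$ passes through a point of index $\ge3$, and its preimage in $\bar D_b$ supports a divisor of positive self-intersection. We have not been able to exclude this situation.
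\end{rem}

\end{document}
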